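\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sums of filtrations and the Cayley correspondence]
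{Higgs bundles, sums of filtrations\\ and the Cayley correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60; Secondary 14D20, 32M15}

\begin{document}

\begin{abstract}
We give an elementary proof of the Cayley correspondence of Biquard,
Garc\'{\i}a-Prada and Rubio for maximal $G$-Higgs bundles, where $G$ is a
Hermitian Lie group of tube type. Parabolic reductions are treated as
filtrations of a bundle of Lie algebras, and the two stability conditions are
compared by adding a filtration to its image under an involution. The proof
uses neither the Hitchin--Kobayashi correspondence, nor Jordan algebras, nor
the classification of Lie groups. The Milnor--Wood inequality with a
stability parameter and the rigidity in non-tube type are proved along the
way.
\end{abstract}

\maketitle

\section{Introduction}

Through non-abelian Hodge theory, questions about representations of a surface
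group in a real Lie group become questions about Higgs bundles. For a group of
tube type, the Higgs bundles with maximal Toledo invariant are described by the
Cayley correspondence, which Biquard, Garc\'{\i}a-Prada and Rubio \cite{BGR}
established for all such groups at once. Their theorem is a statement of
algebraic geometry, but its proof goes through solutions of the Hitchin
equations. In this paper we prove it by linear algebra.

Let $X$ be a compact Riemann surface of genus $g\geq2$ with canonical bundle
$K$. Let $G$ be a connected non-compact simple Lie group of Hermitian type with
finite centre, $H$ a maximal compact subgroup, $\fg=\fh+\fm$ the Cartan
decomposition, and $r=\rk(G/H)$. The complex structure of $G/H$ is given by a
central element $J\in\fh$, whose $\pm i$-eigenspaces in $\fm^\C$ are denoted by
$\fm^\pm$. A $G$-Higgs bundle $(E,\varphi)$ is a holomorphic principal
$H^\C$-bundle $E$ with a field $\varphi=\varphi^++\varphi^-$, where
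$\varphi^\pm\in H^0(X,E(\fm^\pm)\otimes K)$. Its Toledo invariant $\tau$ obeys
the following bounds, in which $N$ is the dual Coxeter number.

\begin{theorem}[Milnor--Wood inequality, \cite{BGR}]\label{thm:MW}
Let $\alpha=i\lambda J$ with $\lambda\in\R$. If $(E,\varphi)$ is
$\alpha$-semistable and $k_\pm=\rk\varphi^\pm$, then
\[
-k_+(2g-2)-\Big(\frac{\dim\fm}{N}-k_+\Big)\lambda\;\leq\;\tau\;\leq\;
k_-(2g-2)-\Big(\frac{\dim\fm}{N}-k_-\Big)\lambda .
\]
In tube type, $\dim\fm/N=r$.
\end{theorem}

For $\alpha=0$ this gives $|\tau|\leq r(2g-2)$, and a semistable Higgs bundle
is called maximal when equality holds. Let $\cM_{\max}(G)$ be the moduli space
of polystable $G$-Higgs bundles with $\tau=-r(2g-2)$; the other sign is
obtained by changing $J$ to $-J$. In tube type, $H$ has a non-compact dual
$H^*\subset H^\C$, and we write $\cM_{K^2}(H^*)$ for the moduli space of
polystable $K^2$-twisted $H^*$-Higgs bundles. The main theorem is the
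following.

\begin{theorem}[Cayley correspondence, \cite{BGR}]\label{thm:Cayley}
Suppose that $G$ is of tube type and that the order of $e^{2\pi J}\in H$
divides $2g-2$. Then $\cM_{\max}(G)$ and $\cM_{K^2}(H^*)$ are isomorphic as
complex algebraic varieties.
\end{theorem}

The map $(E,\varphi)\mapsto(E',\varphi')$ behind this theorem is easy to write
down. The difficulty is that $E$ has many more parabolic reductions than $E'$,
so that it is not clear why the stability of $(E',\varphi')$ should imply that
of $(E,\varphi)$. In \cite{BGR} one solves the Hitchin equations for
$(E',\varphi')$, transports the solution to an auxiliary $H^\C$-Higgs bundle,
applies the Hitchin--Kobayashi correspondence again in the opposite direction,
and concludes by finite-dimensional geometric invariant theory.

We symmetrize instead. A reduction of $E$ gives a filtration $W$ of the vector
bundle $E'(\fg^\C)$. The square of the Cayley transform is an involution $w$ of
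this bundle, and the reductions of $E'$ are the filtrations of this kind that
are fixed by $w$. Two filtrations can be added, and the degree is subadditive.
So $W+wW$ is a reduction of $E'$ and
\[
0\leq\deg(W+wW)\leq2\deg W
\]
when $(E',\varphi')$ is semistable. No metric on a bundle has to be found, and
no auxiliary Higgs bundle appears. Our proof of Theorem \ref{thm:MW} is also
more direct than that of \cite{BGR}: the Jordan algebra determinant, the
restricted roots and the intermediate subtubes are replaced by ordinary
determinants of powers of $\ad\varphi^+$. The equality case gives the rigidity
in non-tube type (Theorem \ref{thm:rigidity}).

Theorem \ref{thm:Cayley} was first proved for the classical groups, one family
at a time \cite{Got,BGG03,BGG06,GGM13,BGG15}. Those proofs work with subbundles
in the standard representation. Our symmetrization is an intrinsic form of the
passage from a subbundle $S$ of an orthogonal bundle to the flag
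$S\cap S^\perp\subset S+S^\perp$, which is familiar in that setting. The
correspondence has since been extended to magical $\fsl_2$-triples, using their
classification \cite{BCGGO}, to cyclic Higgs bundles \cite{GG}, and to moduli
stacks \cite{CHY}. We know of no earlier comparison of the two stability
conditions that is both uniform and algebraic.

Several ingredients are borrowed. The map $(E,\varphi)\mapsto(E',\varphi')$,
the reduction tested in Section \ref{sec:MW} and the moment map identity behind
Lemma \ref{lem:moment} come from \cite{BGR}. The systematic use of
$\fsl_2$-triples follows \cite{BCGT}. Degree estimates through iterates of the
Higgs field are standard for Arakelov inequalities \cite{VZ}; see \cite{CM} for
a related approach to Milnor--Wood inequalities. Reading parabolic reductions
in the adjoint bundle goes back to \cite[\S10]{AB}. The sum of filtrations and
the subadditivity of the degree belong to Harder--Narasimhan theory, where they
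are developed by Cornut \cite{Cor}. We prove all that we use of these. We quote
only textbook Lie theory, Harish-Chandra's strongly orthogonal roots, and the
universal property of the moduli spaces.

The paper is organized as follows. Section \ref{sec:groups} contains the Lie
theory, and Section \ref{sec:higgs} expresses stability in terms of filtrations.
Theorems \ref{thm:MW} and \ref{thm:Cayley} are proved in Sections \ref{sec:MW}
and \ref{sec:Cayley}. Section \ref{sec:nontube} treats groups of non-tube type.

\section{Groups of Hermitian type}\label{sec:groups}

\subsection{Rank and Cayley transform}

Put $\zeta=-iJ$, so that $\ad\zeta$ is $\pm1$ on $\fm^\pm$ and $0$ on $\fh^\C$.
Let $\la\cdot,\cdot\ra$ be the Killing form of $\fg^\C$, and let $Y\mapsto Y^*$
be the antilinear map equal to $-1$ on the compact form $\fh+i\fm$. Then
$[Y,Z]^*=[Z^*,Y^*]$, the Hermitian form $|Y|^2=\la Y,Y^*\ra$ is positive
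definite, and $\ad(Y^*)$ is the adjoint of $\ad Y$. For $s=s^*$ and $a\in\R$ we
set
\[
W_a(s)=\text{the sum of the eigenspaces of $\ad s$ in $\fg^\C$ with eigenvalue
$\leq a$.}
\]

We recall the classical structure theorem (\cite[VIII, \S7]{Hel}, \cite{Moo}).
Take roots with respect to a maximal torus of $H$. Among the roots of $\fm^+$
there is a maximal strongly orthogonal family $\gamma_1,\dots,\gamma_r$,
consisting of long roots, such that every element of $\fm^+$ is $H$-conjugate
to a linear combination of the root vectors $e_1,\dots,e_r$. We scale these so
that $(e_i,h_i,e_i^*)$, with $h_i=[e_i,e_i^*]$, are $\fsl_2$-triples. The
triples commute with each other.

For $I\subset\{1,\dots,r\}$ let $e_I=\sum_{i\in I}e_i$ and
$h_I=\sum_{i\in I}h_i$. The dual Coxeter number $N$ is the inverse of the
squared length of a long root, so
\begin{equation}\label{eq:norms}
\la h_I,h_I\ra=4N|I|,\qquad\la\zeta,h_I\ra=2N|I|,\qquad
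\la\zeta,\zeta\ra=\dim\fm .
\end{equation}
Rescaling by $\exp(\C h_i)$, we see that every element of $\fm^+$ is
$H^\C$-conjugate to some $e_I$. Its \textbf{rank} is $|I|$. This is well
defined, because the Jordan type of $\ad e_I$ determines $\la h_I,h_I\ra$. The
rank on $\fm^-$ is defined in the same way. Since $(\ad e_I)^3=0$, the
irreducible submodules of $\fg^\C$ under $(e_I,h_I,e_I^*)$ have dimension at
most $3$.

Write $(e,h,f)$ for the triple with $I=\{1,\dots,r\}$. The \textbf{Cayley
transform} is $\exp\big(\frac\pi4\ad(f-e)\big)$. We only need its square
\[
w=\exp\big(\tfrac\pi2\ad(f-e)\big),
\]
the Weyl element of the triple. It commutes with $*$ and sends $h$ to $-h$, and
$w^2$ is $(-1)^{d-1}$ on an irreducible submodule of dimension $d$. The group
$G$ is of \textbf{tube type} if $w^2=1$. The next lemma is classical
\cite{KW}.

\begin{lemma}\label{lem:tube}
One has $\ker(w^2-1)=\ker\ad(\zeta-h/2)$. In particular, $G$ is of tube type if
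and only if $h=2\zeta$, and then $\dim\fm=Nr$.
\end{lemma}

\begin{proof}
The element $\zeta-h/2$ commutes with the triple, so $\fg^\C$ is a sum of
irreducible submodules on each of which it acts by a scalar $t$. The
eigenvalues of $\ad\zeta=t+\frac12\ad h$ lie in $\{0,\pm1\}$. Hence $t=0$ in
dimension $3$ and $t=\pm\frac12$ in dimension $2$. If $t\neq0$ in dimension
$1$, then, applying $*$ if necessary, $\ad h$ kills some root vector of
$\fm^+$. This vector is killed by $\ad e$, hence by $\ad f$, so its root is
strongly orthogonal to every $\gamma_i$. This contradicts maximality. The last
assertion follows from \eqref{eq:norms}.
\end{proof}

\subsection{The non-compact dual}

Suppose that $G$ is of tube type. Then $\fg^\C$ is a sum of modules of
dimensions $1$ and $3$, with weight spaces $\fm^-$, $\fh^\C$, $\fm^+$. Let $H'$
be the stabilizer of $e$ in $H$, and let $\fh=\fh'+i\fm'$ be the decomposition
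into the $\pm1$-eigenspaces of $w$. Then $\fh'^\C=\fh^\C\cap\ker\ad e$ is the
sum of the trivial modules, $\fh'$ is the Lie algebra of $H'$, and
\begin{equation}\label{eq:ade}
\fm^-\xrightarrow{\ \ad e\ }\fm'^\C\xrightarrow{\ \ad e\ }\fm^+
\end{equation}
are isomorphisms. The \textbf{non-compact dual} of $H$ is $H^*=H'\exp\fm'$. Its
maximal compact subgroup $H'$ may be disconnected.

\begin{lemma}\label{lem:orbit}
The stabilizer of $e$ in $H^\C$ is $H'^\C$, and its action on $\fg^\C$ commutes
with $w$. The orbit $\Omega=H^\C\cdot e$ is Zariski open in $\fm^+$, and
consists of the $u$ for which $(\ad u)^2:\fm^-\to\fm^+$ is bijective.
\end{lemma}

\begin{proof}
An element of $H^\C$ that fixes $e$ also fixes $h=2\zeta$, hence $f$, which is
the only solution in $\fm^-$ of $[e,f]=h$. So it commutes with $w$. The
stabilizer is thus the centralizer of $\{e,e^*\}$, an algebraic subgroup stable
under the conjugation of $H^\C$ with respect to $H$. It is therefore the
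complexification of $H'$. If $(\ad u)^2\fm^-=\fm^+$, then $[\fh^\C,u]=\fm^+$ and
the orbit of $u$ is Zariski open. This applies to $e$, and two such orbits must
meet.
\end{proof}

\begin{lemma}\label{lem:moment}
If $s\in i\fh$ and $e\in W_0(s)$, then $\la\zeta,s\ra\leq0$, with equality if
and only if $s\in i\fh'$.
\end{lemma}

\begin{proof}
Write $e=\sum_{a\leq0}u_a$ with $[s,u_a]=au_a$. Then
\[
2\la\zeta,s\ra=\la[e,e^*],s\ra=\la[s,e],e^*\ra=\sum_{a\leq0}a|u_a|^2 .
\]
This is non-positive, and it vanishes exactly when $[s,e]=0$.
\end{proof}

\section{Higgs bundles and filtrations}\label{sec:higgs}

\subsection{Stability}

For $G$ of tube type, a \textbf{$K^2$-twisted $H^*$-Higgs bundle} is a
holomorphic principal $H'^\C$-bundle $E'$ with a section
$\varphi'\in H^0(X,E'(\fm'^\C)\otimes K^2)$. We treat the two kinds of Higgs
bundles together. Let $A$ be $H$ or $H'$, with Lie algebra $\fa$, and let
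$(F,\psi)$ be a Higgs bundle of the corresponding kind. In both cases $\psi$ is
a twisted section of $F(\fg^\C)$.

We use the definitions of \cite{GGM09,BGR}. An element $s\in i\fa$ determines
the parabolic subgroup $P_s\subset A^\C$ that stabilizes all the $W_a(s)$, and
the Levi subgroup $L_s$ that fixes $s$. A holomorphic reduction $\sigma$ of $F$
to $P_s$ has a degree
\[
\deg F(\sigma,s)=\frac{i}{2\pi}\int_X\la s,R\ra ,
\]
where $R$ is the curvature of any connection on a smooth reduction of
$F_\sigma$ to $A\cap L_s$. The pair $(\sigma,s)$ is \textbf{admissible} if
$\psi$ takes values in $F_\sigma(W_0(s))$. For a central $\alpha\in i\fa$, the
Higgs bundle is \textbf{$\alpha$-semistable} if
$\deg F(\sigma,s)\geq\la\alpha,s\ra$ for all admissible pairs. From now on
$\alpha=0$, except in Theorem \ref{thm:MW}. A semistable Higgs bundle is
\textbf{stable} if every admissible pair of degree $0$ has $s=0$. It is
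\textbf{polystable} if, for every admissible pair of degree $0$, the bundle
$F_\sigma$ has a holomorphic reduction to $L_s$ in which $\psi$ takes values in
$\ker\ad s$.

The general definitions disregard central elements of $\fa$ that act trivially
on the isotropy representation. There are none here except $0$. Indeed
$\fm^\pm$ generate $\fg^\C$, and an element of $\fh'$ that centralizes $\fm'$
also centralizes $\fm^+=[e,\fm'^\C]$ and $\fm^-=[f,\fm'^\C]$.

The moduli spaces get their algebraic structure from the construction of
\cite[\S2.8]{Sch}. We use only the property that characterizes it: the moduli
space, whose closed points are the isomorphism classes of polystable objects,
corepresents the functor of isomorphism classes of families of semistable
objects.

\subsection{Reductions as filtrations}

A \textbf{filtration} $W=(W_a)_{a\in\R}$ of a vector space is an increasing,
right-continuous family of subspaces going from $0$ to the whole space. Put
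$W_{<a}=\bigcup_{b<a}W_b$ and $\gr_aW=W_a/W_{<a}$. A \textbf{Lie filtration} of
$\fg^\C$ is one for which
\[
[W_a,W_b]\subset W_{a+b},\qquad W_a^\perp=W_{<-a},
\]
where $\perp$ refers to the Killing form. An \textbf{$H$-filtration} is a Lie
filtration preserved by $\ad\zeta$. In tube type, an \textbf{$H'$-filtration}
is an $H$-filtration preserved by $w$.

\begin{lemma}\label{lem:Lie}
For $A=H$ or $H'$, the map $s\mapsto W(s)$ is a bijection from $i\fa$ to the
set of $A$-filtrations of $\fg^\C$.
\end{lemma}

\begin{proof}
For $s=s^*$, the filtration $W(s)$ is clearly a Lie filtration. Conversely, let
$W$ be a Lie filtration. The Hermitian orthogonal complement of $W_{<a}$ in
$W_a$ is
\[
\fg_a=W_a\cap(W_{<a}^\perp)^*=W_a\cap(W_{-a})^* ,
\]
so $[\fg_a,\fg_b]\subset\fg_{a+b}$. The operator equal to $a$ on each $\fg_a$
is thus a self-adjoint derivation. It is $\ad s$ for some $s=s^*$, and this is
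the only self-adjoint $s$ with $W=W(s)$. By uniqueness, an automorphism
commuting with $*$ preserves $W$ if and only if it fixes $s$. Apply this to the
automorphisms $\exp(\theta\ad J)$, $\theta\in\R$, and to $w$.
\end{proof}

A filtration of a vector bundle on $X$ is a filtration by holomorphic
subbundles, and its \textbf{degree} is
\[
\deg W=\sum_a a\deg\gr_aW .
\]
Subbundles correspond bijectively to $\C(X)$-subspaces of the space of
meromorphic sections. We form sums, intersections, kernels and images over
$\C(X)$, so that they are always subbundles. They agree with the fibrewise ones
outside a finite set.

The conditions defining an $A$-filtration are $A^\C$-invariant, so they make
sense for a filtration $W$ of $F(\fg^\C)$. They are inclusions and equalities
of subbundles, so they hold in every fibre as soon as they hold generically. We
call $W$ \textbf{admissible} if $\psi$ takes values in $W_0$. A
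\textbf{splitting} of $W$ is a holomorphic section $t$ of $F(\fa^\C)$ such that
$[t,\psi]=0$, and $\ad t$ preserves $W$ and acts on each $\gr_aW$ as
multiplication by $a$.

\begin{proposition}\label{prop:dictionary}
The $A$-filtrations of $F(\fg^\C)$ are exactly the filtrations
$W=F_\sigma(W(s))$, where $s\in i\fa$ and $\sigma$ is a reduction to $P_s$. The
element $s$, called the \textbf{type} of $W$, is unique up to conjugation by
$A$, and $\deg F(\sigma,s)=\deg W$. The reductions of $F_\sigma$ to $L_s$ in
which $\psi$ takes values in $\ker\ad s$ correspond to the splittings of $W$.
\end{proposition}

\begin{proof}
Since $A^\C=AP_s$, the orbit of $W(s)$ in a flag manifold of $\fg^\C$ is a
compact complex submanifold $A^\C/P_s$, made of the $W(s')$ with $s'$ conjugate
to $s$ under $A$. Conjugating into a maximal torus, one sees that only finitely
many classes in $i\fa$ have a given spectrum on $\fg^\C$. By Lemma
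\ref{lem:Lie}, the fibres of an $A$-filtration therefore lie in finitely many
disjoint compact orbits. As $X$ is connected, they lie in a single one, and this
gives $\sigma$.

The identity $\la s,R\ra=\Tr(\ad s\,\ad R)=\sum_aa\Tr(\ad R|_{\fg_a})$, where
$\fg_a$ is the $a$-eigenspace of $\ad s$, gives the degree. Finally,
\[
P_s/L_s\cong\Ad(P_s)s=s+\big(W_{<0}(s)\cap\fa^\C\big),
\]
and this is the set of $t\in\fa^\C$ that preserve $W(s)$ and act on each
$\gr_aW(s)$ by $a$.
\end{proof}

Thus $(F,\psi)$ is semistable when all admissible $A$-filtrations have degree
$\geq0$. It is then stable if those of degree $0$ have type $0$, and polystable
if those of degree $0$ have splittings.

\subsection{The sum of two filtrations}

The \textbf{sum} of two filtrations $W$ and $V$ of a vector bundle $\cE$ is
defined by
\[
(W+V)_c=\sum_{a+b=c}W_a\cap V_b .
\]
The inequality in the next lemma is a case of the convexity of the degree
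studied in \cite{Cor}.

\begin{lemma}\label{lem:sum}
One has $\deg(W+V)\leq\deg W+\deg V$. If $W$ and $V$ are Lie filtrations of
$F(\fg^\C)$, so is $W+V$.
\end{lemma}

\begin{proof}
Any two flags have a common adapted basis. So there are a basis
$v_1,\dots,v_m$ of $\cE$ over $\C(X)$ and real weights $a_i,b_i$ such that
$W_a$ is spanned by the $v_i$ with $a_i\leq a$, and $V_b$ by those with
$b_i\leq b$. The basis is then adapted to $W+V$, with weights $a_i+b_i$. Order
it so that $a_i+b_i$ is non-decreasing. Let $\cE_i$ be the subbundle spanned by
$v_1,\dots,v_i$, and let $d_i=\deg(\cE_i/\cE_{i-1})$. Then
\[
\deg(W+V)=\sum a_id_i+\sum b_id_i .
\]
The sheaf $(W_a\cap\cE_i)/(W_a\cap\cE_{i-1})$ embeds in the line bundle
$\cE_i/\cE_{i-1}$, and it is non-zero exactly when $a_i\leq a$. Hence
$\deg W_a\leq\sum_{a_i\leq a}d_i$. Integrating over $a\leq T$, for large $T$, we
get
\[
T\deg\cE-\deg W\leq T\deg\cE-\sum a_id_i .
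\]
So $\sum a_id_i\leq\deg W$, and in the same way $\sum b_id_i\leq\deg V$.

Now let $W$ and $V$ be Lie filtrations. The bracket condition for $W+V$ is
immediate from its definition. The orthogonality condition for $W$ says that
the basis dual to $(v_i)$ for the Killing form is adapted to $W$ with weights
$-a_i$, and likewise for $V$. The dual basis is then adapted to $W+V$ with
weights $-a_i-b_i$, which is the orthogonality condition for $W+V$.
\end{proof}

\section{Toledo invariant and Milnor--Wood inequality}\label{sec:MW}

The \textbf{Toledo invariant} $\tau$ of a $G$-Higgs bundle $(E,\varphi)$ is the
degree of $E$ with respect to the character $\frac1N\la\zeta,\cdot\ra$ of
$\fh^\C$. Since
\begin{equation}\label{eq:trace}
\la\zeta,Y\ra=\Tr_{\fm^+}\ad Y-\Tr_{\fm^-}\ad Y\qquad(Y\in\fh^\C),
\end{equation}
we have $N\tau=\deg E(\fm^+)-\deg E(\fm^-)$. The $H^\C$-orbits in $\fm^\pm$ are
locally closed cones, and there are finitely many of them. So $\varphi^\pm$
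lies in a single orbit outside a finite subset of $X$, and $\rk\varphi^\pm$ is
the rank of this orbit.

\begin{proof}[Proof of Theorem \ref{thm:MW}]
Changing $J$ to $-J$ exchanges $\varphi^\pm$ and changes the signs of $\tau$ and
$\lambda$, so it is enough to prove the lower bound. Let the generic orbit of
$\varphi^+$ be that of $e_I$, with $|I|=k$. Put $n=\ad\varphi^+$, and filter
$E(\fg^\C)$ with jumps in $\{0,\pm\frac12,\pm1\}$ by
\[
M_{-1}=\im n^2,\quad M_{-1/2}=\im n\cap\ker n,\quad
M_0=\im n+\ker n,\quad M_{1/2}=\ker n^2 ,
\]
and $M_1=E(\fg^\C)$. At a general point, in a frame where $\varphi^+=e_I$, we
have $M=W(-h_I/2)$, as one checks on the $\fsl_2$-modules of dimensions $1$,
$2$ and $3$. Hence $M$ is an $H$-filtration of type $-h_I/2$. For $a=\frac12$
and $a=1$, the map
\begin{equation}\label{eq:powers}
n^{2a}:\gr_aM\longrightarrow\gr_{-a}M\otimes K^{2a}
\end{equation}
is generically an isomorphism between bundles of some rank $\rho_a$. Taking
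determinants gives $\deg\gr_aM-\deg\gr_{-a}M\leq2a\rho_a(2g-2)$. By
\eqref{eq:norms},
\begin{equation}\label{eq:degM}
\deg M\leq(2g-2)\sum_{a>0}2a^2\rho_a
=(2g-2)\la\tfrac12h_I,\tfrac12h_I\ra=Nk(2g-2).
\end{equation}

Let $s=\zeta-h_I/2$. As $\zeta$ is central in $\fh^\C$, we have
$P_s=P_{-h_I/2}$. The reduction that defines $M$ therefore also defines an
$H$-filtration $W$ of type $s$, with $\deg W=N\tau+\deg M$. It is admissible,
because $[s,e_I]=0$ and because $\ad s=-1-\frac12\ad h_I$ has no positive
eigenvalue on $\fm^-$. Since $\alpha=-\lambda\zeta$, semistability gives
\begin{equation}\label{eq:MW}
-\lambda(\dim\fm-Nk)=\la\alpha,s\ra\leq\deg W\leq N\tau+Nk(2g-2).
\end{equation}
This is the lower bound. The statement on tube type is in Lemma \ref{lem:tube}.
\end{proof}

For $G$ of tube type, call $(E,\varphi)$ \textbf{regular} if $\varphi^+$ lies
in $\Omega$ at every point of $X$.

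\begin{corollary}\label{cor:max}
Let $(E,\varphi)$ be semistable with $\tau=-r(2g-2)$. Then it has an admissible
$H$-filtration of type $\zeta-h/2$ and degree $0$. If $G$ is of tube type, then
$(E,\varphi)$ is regular.
\end{corollary}

\begin{proof}
With $\lambda=0$, the inequality \eqref{eq:MW} forces $k=r$, $\deg W=0$ and
equality in \eqref{eq:degM}. The determinants of the maps \eqref{eq:powers} are
then non-zero sections of line bundles of degree $0$, so they vanish nowhere.
In tube type, the map for $a=1$ is
$(\ad\varphi^+)^2:E(\fm^-)\to E(\fm^+)\otimes K^2$, and Lemma \ref{lem:orbit}
applies.
\end{proof}

Conversely, for a regular Higgs bundle this last map is an isomorphism. Hence
$N\tau=-(2g-2)\dim\fm$, that is, $\tau=-r(2g-2)$.

\section{Hermitian groups of tube type and Cayley correspondence}
\label{sec:Cayley}

We work under the hypotheses of Theorem \ref{thm:Cayley}. Let $o_J$ be the
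order of $e^{2\pi J}$, and fix a line bundle $\kappa$ with an isomorphism
$\kappa^{o_J}\cong K$. The central homomorphism $\C^*\to H^\C$,
$\exp z\mapsto\exp(zo_J\zeta)$, allows us to twist an $H^\C$-bundle $E$ by
$\kappa$, and
\begin{equation}\label{eq:twist}
(E\otimes\kappa)(\fg^\C)=\big(E(\fm^+)\otimes K\big)\oplus E(\fh^\C)\oplus
\big(E(\fm^-)\otimes K^{-1}\big).
\end{equation}

Let $(E,\varphi)$ be regular. Then $\varphi^+$ is a section of
$(E\otimes\kappa)(\Omega)$. As $\Omega=H^\C/H'^\C$, it defines a reduction $E'$
of $E\otimes\kappa$ to $H'^\C$, in whose frames $\varphi^+=e$. The field
$\varphi^-$ becomes a section of $E'(\fm^-)\otimes K^2$, and we put
\[
\varphi'=[e,\varphi^-]\in H^0(X,E'(\fm'^\C)\otimes K^2).
\]
The pair $(E',\varphi')$ is the \textbf{Cayley partner} of $(E,\varphi)$. By
\eqref{eq:ade}, the construction has an inverse:
\[
E=(E'\times_{H'^\C}H^\C)\otimes\kappa^{-1},\qquad\varphi^+=e,\qquad
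\varphi^-=(\ad e)^{-1}\varphi'.
\]
So regular $G$-Higgs bundles are equivalent to $K^2$-twisted $H^*$-Higgs
bundles. It remains to compare stability.

\begin{proposition}\label{prop:stability}
A regular $G$-Higgs bundle is semistable, stable or polystable if and only if
its Cayley partner has the same property.
\end{proposition}

\begin{proof}
An $H$-filtration $W$ of $E(\fg^\C)$ is the direct sum of its parts in
$E(\fm^+)$, $E(\fh^\C)$ and $E(\fm^-)$. Twisting these as in \eqref{eq:twist}
gives an $H$-filtration $W^\kappa$ of $E'(\fg^\C)$ of the same type $s$, and
$W\mapsto W^\kappa$ is a bijection. By \eqref{eq:trace},
\begin{equation}\label{eq:shift}
\deg W=\deg W^\kappa-(2g-2)\la\zeta,s\ra .
\end{equation}
The filtration $W$ is admissible if and only if $e$ and $\varphi^-$ take values
in $W^\kappa_0$.

\smallskip
\emph{Step 1: filtrations of the Cayley partner.} Suppose that $W^\kappa$ is an
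$H'$-filtration, so that we may take $s\in i\fh'$. Then $[s,e]=0$ and
$\la\zeta,s\ra=0$, so $\deg W=\deg W^\kappa$. The map $\ad e$ commutes with
$\ad s$ and is injective on $\fm^-$. Hence $W$ is admissible for $\varphi$ if
and only if $W^\kappa$ is admissible for $\varphi'$.

The two filtrations also have the same splittings. Indeed, a section $t$ of
$E(\fh^\C)=E'(\fh^\C)$ commutes with $\varphi^+=e$ exactly when it takes values
in $E'(\fh'^\C)$. In that case $[t,\varphi']=[e,[t,\varphi^-]]$, which vanishes
exactly when $[t,\varphi^-]$ does.

It follows that each of the three properties passes from $(E,\varphi)$ to
$(E',\varphi')$.

\smallskip
\emph{Step 2: symmetrization.} Suppose that $(E',\varphi')$ is semistable, and
let $W$ be any admissible $H$-filtration of $E(\fg^\C)$, of type $s$. By Lemma
\ref{lem:orbit}, $w$ acts as a holomorphic involution of $E'(\fg^\C)$. Put
\[
U=W^\kappa+wW^\kappa .
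\]
This is a Lie filtration by Lemma \ref{lem:sum}. It is preserved by $w$, and
also by $\ad\zeta$ because $w\zeta=-\zeta$. So it is an $H'$-filtration. The
field $\varphi'=[e,\varphi^-]$ takes values in $W^\kappa_0$. As
$w\varphi'=-\varphi'$, it takes values in $W^\kappa_0\cap wW^\kappa_0\subset
U_0$. Thus $U$ is admissible, and Lemma \ref{lem:sum} gives
\[
0\leq\deg U\leq\deg W^\kappa+\deg wW^\kappa=2\deg W^\kappa .
\]

In any frame of $E'$ at a point $x$ we have $W^\kappa=W(s_x)$, where
$s_x\in i\fh$ is conjugate to $s$ and $e\in W_0(s_x)$. By Lemma
\ref{lem:moment}, $\la\zeta,s\ra=\la\zeta,s_x\ra\leq0$. Both terms on the right
of \eqref{eq:shift} are therefore non-negative, and $(E,\varphi)$ is
semistable.

If $\deg W=0$, then $\la\zeta,s\ra=0$. By Lemma \ref{lem:moment} every $s_x$
lies in $i\fh'$, so $W^\kappa$ is itself an $H'$-filtration. By Step 1 it is
admissible, has degree $0$, and has the same splittings as $W$. Hence stability
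and polystability also pass from $(E',\varphi')$ to $(E,\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cayley}]
By Corollary \ref{cor:max} and the observation after it, a semistable $G$-Higgs
bundle has $\tau=-r(2g-2)$ if and only if it is regular. By Proposition
\ref{prop:stability}, the map $(E,\varphi)\mapsto(E',\varphi')$ identifies these
Higgs bundles with the semistable $K^2$-twisted $H^*$-Higgs bundles, and
matches the polystable ones.

Consider now a family of semistable $G$-Higgs bundles with $\tau=-r(2g-2)$,
parametrized by a scheme $S$ of finite type over $\C$. The section $\varphi^+$
sends every closed point of $X\times S$ into the open subbundle with fibre
$\Omega$, so it factors through that subbundle. The construction of
$(E',\varphi')$ and its inverse therefore apply on $X\times S$, and they commute
with base change. The two functors of semistable families are thus isomorphic,
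and so are the moduli spaces that corepresent them.
\end{proof}

\begin{remark}
Changing $J$ to $-J$ exchanges $e$ and $f$ and leaves $H^*$ unchanged, so the
theorem also holds for $\tau=r(2g-2)$. Moreover, the only property of $K$ that
we used is $\deg K>0$. The proofs apply to $L$-twisted Higgs bundles for any
line bundle $L$ of positive degree, with $\deg L$ in place of $2g-2$.
\end{remark}

\section{Hermitian groups of non-tube type and rigidity}\label{sec:nontube}

Let $\hat G\subset G$ be the connected subgroup with Lie algebra
$\fg\cap\ker(w^2-1)$. In the notation of \cite{BGR} it is $N_G(\fg_T)_0$, the
identity component of the normalizer of the maximal tube subalgebra.

\begin{theorem}\label{thm:rigidity}
If $G$ is not of tube type, no maximal $G$-Higgs bundle is stable, and every
polystable one reduces to a polystable $\hat G$-Higgs bundle.
\end{theorem}

\begin{proof}
We may assume that $\tau=-r(2g-2)$. Corollary \ref{cor:max} gives an admissible
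filtration of degree $0$ and type $s=\zeta-h/2$. By Lemma \ref{lem:tube},
$s\neq0$, so the Higgs bundle is not stable. If it is polystable, the
filtration has a splitting $t$. This reduces $E$ to $L_s$, with $\varphi$ in
$\ker\ad s$, which by Lemma \ref{lem:tube} is a reduction to $\hat G$.

An admissible parabolic reduction of the $\hat G$-Higgs bundle induces an
admissible $H$-filtration $V$ of $E(\fg^\C)$ of the same degree, preserved by
$\ad t$. So its degree is non-negative. If the degree is $0$, then $V$ has a
splitting. Since $\ad t$ preserves $V$ and kills $\varphi$, the component of
this splitting in $\ker\ad t$ is again a splitting. As in Proposition
\ref{prop:dictionary}, it gives the required Levi reduction of the
$\hat G$-Higgs bundle.
\end{proof}

\begin{remark}
In \cite{BGR} the reduced Higgs bundle is called stable. In general it is only
polystable. For $G=\mathrm{SU}(1,3)$, the direct sum of a maximal
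$\mathrm{SU}(1,1)$-Higgs bundle and the trivial bundle of rank $2$ is an
example.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
M.~F. Atiyah and R.~Bott, The Yang--Mills equations over Riemann surfaces,
\emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{308} (1983) 523--615.

\bibitem{BCGT}
O.~Biquard, B.~Collier, O.~Garc\'{\i}a-Prada and D.~Toledo, Arakelov--Milnor
inequalities and maximal variations of Hodge structure, \emph{Compos. Math.}
\textbf{159} (2023); \texttt{arXiv:2101.02759}.

\bibitem{BGR}
O.~Biquard, O.~Garc\'{\i}a-Prada and R.~Rubio, Higgs bundles, the Toledo
invariant and the Cayley correspondence, \emph{J. Topol.} \textbf{10} (2017)
795--826; \texttt{arXiv:1511.07751}.

\bibitem{BCGGO}
S.~Bradlow, B.~Collier, O.~Garc\'{\i}a-Prada, P.~B. Gothen and A.~Oliveira, A
general Cayley correspondence and higher rank Teichm\"uller spaces, \emph{Ann.
of Math. (2)} \textbf{200} (2024); \texttt{arXiv:2101.09377}.

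\bibitem{BGG03}
S.~B. Bradlow, O.~Garc\'{\i}a-Prada and P.~B. Gothen, Surface group
representations and $\mathrm{U}(p,q)$-Higgs bundles, \emph{J. Differential
Geom.} \textbf{64} (2003) 111--170.

\bibitem{BGG06}
S.~B. Bradlow, O.~Garc\'{\i}a-Prada and P.~B. Gothen, Maximal surface group
representations in isometry groups of classical Hermitian symmetric spaces,
\emph{Geom. Dedicata} \textbf{122} (2006) 185--213.

\bibitem{BGG15}
S.~B. Bradlow, O.~Garc\'{\i}a-Prada and P.~B. Gothen, Higgs bundles for the
non-compact dual of the special orthogonal group, \emph{Geom. Dedicata}
\textbf{175} (2015) 1--48.

\bibitem{CM}
P.-E. Chaput and J.~Maubon, Maximal representations of uniform complex
hyperbolic lattices in exceptional Hermitian Lie groups,
\texttt{arXiv:1703.08495}.

\bibitem{CHY}
E.~Y. Chen, E.~Hsiao and M.~Yang, (BAA)-branes from higher Teichm\"uller
theory, \texttt{arXiv:2508.09562}.

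\bibitem{Cor}
C.~Cornut, On Harder--Narasimhan filtrations and their compatibility with
tensor products, \emph{Confluentes Math.} \textbf{10} (2018);
\texttt{arXiv:1703.08047}.

\bibitem{GG}
O.~Garc\'{\i}a-Prada and M.~Gonz\'alez, Cyclic Higgs bundles and the Toledo
invariant, \emph{Transform. Groups} (2026); \texttt{arXiv:2403.00415}.

\bibitem{GGM09}
O.~Garc\'{\i}a-Prada, P.~B. Gothen and I.~Mundet i Riera, The
Hitchin--Kobayashi correspondence, Higgs pairs and surface group
representations, \texttt{arXiv:0909.4487}.

\bibitem{GGM13}
O.~Garc\'{\i}a-Prada, P.~B. Gothen and I.~Mundet i Riera, Higgs bundles and
surface group representations in the real symplectic group, \emph{J. Topol.}
\textbf{6} (2013) 64--118.

\bibitem{Got}
P.~B. Gothen, Components of spaces of representations and stable triples,
\emph{Topology} \textbf{40} (2001) 823--850.

\bibitem{Hel}
S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces},
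Graduate Studies in Mathematics 34, American Mathematical Society, 2001.

\bibitem{KW}
A.~Kor\'anyi and J.~A. Wolf, Realization of hermitian symmetric spaces as
generalized half-planes, \emph{Ann. of Math. (2)} \textbf{81} (1965) 265--288.

\bibitem{Moo}
C.~C. Moore, Compactifications of symmetric spaces II: the Cartan domains,
\emph{Amer. J. Math.} \textbf{86} (1964) 358--378.

\bibitem{Sch}
A.~H.~W. Schmitt, \emph{Geometric invariant theory and decorated principal
bundles}, Zurich Lectures in Advanced Mathematics, European Mathematical
Society, 2008.

\bibitem{VZ}
E.~Viehweg and K.~Zuo, Numerical bounds for semi-stable families of curves or
of certain higher-dimensional manifolds, \emph{J. Algebraic Geom.} \textbf{15}
(2006) 771--791.

\end{thebibliography}

\end{document}
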